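\documentclass[preprint,amsmath,amssymb,prd]{revtex4}

\begin{document}

\title{\bf Conformal entropy from physical horizon states:
an exact count, with no tuned parameter, for dynamical black holes
in $D$-dimensional Einstein and Lovelock gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Solodukhin's conformal description of a black hole horizon is turned into
an exact count of states. The black holes may be charged and time
dependent, with spherical, toroidal, or hyperbolic horizons, in
$D$-dimensional Einstein or Lovelock gravity. One works on a periodically
identified segment of the horizon and keeps $N\geq2$ modes of the fields
that cross it. An exact change of variables makes all the fields free, and
all the Virasoro constraints are then imposed in Dirac's sense. If the
auxiliary 2-dimensional metric is held fixed, as in Solodukhin's method,
the constraints have solutions for only one value of the parameter $q$,
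which was previously free or tuned. The solutions are found explicitly.
The logarithm of their number is $\Delta S-\frac{N+2}{2}\ln\Delta S+O(1)$,
where $\Delta S$ is the growth of the Bekenstein-Hawking, or Wald, entropy
along the segment. The leading term holds uniformly for $N\ll\Delta S$, and
the Cardy formula is not assumed. If the auxiliary metric is dynamical, the
density of states on a long segment is proportional to ${\rm e}^{\Delta S}$,
independently of $q$. The count extends to horizons without symmetry,
regularized on a transverse lattice, with gravitons kept to quadratic order.
\end{abstract}

\maketitle

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\section{Introduction}

In general relativity a black hole with horizon area $A$ has the
Bekenstein-Hawking entropy \cite{Bek,Haw}
\beq
S=\frac{A}{4\,G}\,,
\label{BH}
\eeq
in units in which $\hbar$, $k_{\rm B}$, and the speed of light are equal to
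one. The formula is insensitive to charge, rotation, and topology, and in
other theories of gravity it is replaced by the equally universal expression
of Wald \cite{Wald}. A statistical explanation of it should exhibit a space
of states and show that its dimension is ${\rm e}^S$.

The universality suggests that this dimension is controlled by a symmetry of
the horizon. Following Strominger's treatment of the BTZ black hole
\cite{Strominger}, Carlip \cite{Carlip99} and Solodukhin \cite{Solodukhin}
found Virasoro algebras near generic horizons and obtained Eq.~(\ref{BH})
from the Cardy formula \cite{Cardy}. The program has since reached higher
curvature theories \cite{Cvitan}, generic null surfaces \cite{CBP},
axisymmetric Killing horizons \cite{HHPS,Chen,CS}, and, through a BMS$_3$
algebra, arbitrary nonexpanding horizons \cite{CarlipBMS}. In these works
the algebra is classical. The states are not constructed, and it is assumed
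that some quantum theory realizes the algebra with a Cardy growth of states.

Solodukhin's version is the most concrete, since it names a field. The
horizon area becomes a 2-dimensional scalar with a background charge, through
a redefinition that contains an arbitrary constant $q$. Dias and Lemos
\cite{DL} extended the method to static charged anti-de Sitter black holes
with spherical, toroidal, and hyperbolic horizons. They found
\beq
S_{\rm conf}=\pi q^2\,\frac{D-3}{D-2}\;S\,,
\label{DLresult}
\eeq
and chose $q$ so that $S_{\rm conf}=S$. Three difficulties remain. First,
$q$ is not determined. It has to be tuned in Eq.~(\ref{DLresult}), and it
cancels in \cite{Solodukhin} for a piecewise linear zero mode that is
selected by additional boundary conditions (see also \cite{CarlipLost}).
Second, the Virasoro generators are constraints, and they cannot all vanish
if the central charge does not. Third, a single scalar has effective central
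charge one, whatever its background charge \cite{KS}, so it has far too few
states. This was noted in \cite{Solodukhin} and stressed again by Banks and
Zurek \cite{BZ}.

It is natural to look for the missing states among the other fields. Zurek
and Thorne \cite{ZT} argued thermodynamically that $S$ measures the number
of ways in which the black hole could have been made. Brustein
\cite{Brustein} added matter modes to Solodukhin's theory, observed that the
total central charge vanishes, and applied the Cardy formula to the matter.
He obtained an area law with a coefficient set by Planck scale physics.
Frolov, Fursaev, and Zelnikov \cite{FFZ} obtained the coefficient $1/4$ in
models where $G$ is entirely induced by specially chosen constituents. More
recently, Ciambelli, Freidel, and Leigh \cite{CFL1,CFL2} identified the
Raychaudhuri constraint of any null surface with a chiral stress tensor and
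computed its anomaly. Freidel and Kirklin \cite{FK} cancelled that anomaly
with a classical central charge and built a physical Hilbert space on a null
ray. Chandrasekaran \cite{Chandra} derived from the null constraints an
entropy bound of order $A^{3/4}$ for gravitons in a causal diamond, and
argued from path integral gluing that the full Hilbert space is finite
dimensional (see, however, \cite{Mogni}). As far as we know, Eq.~(\ref{BH})
has not been obtained in $D\geq4$ by solving the Virasoro constraints of the
horizon and counting the solutions.

In this article we carry out such a count, and it removes the three
difficulties together. We keep $N$ modes of the fields that cross the
horizon. We quantize the area field with positive norm and negative energy,
as Cangemi, Jackiw, and Zwiebach did in 2-dimensional dilaton gravity
\cite{CJZ} (see \cite{BJL,CR} for modified constraints and background
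charges in that setting). The constraints then fix $q$, and the number
$\mathcal N$ of their solutions obeys
\beq
\ln\mathcal N=\Delta S-\frac{N+2}{2}\,\ln\Delta S+O(1)\,,
\label{announce}
\eeq
where $\Delta S$ is the entropy gained by the horizon between two cuts.
Neither stationarity nor a near horizon approximation is used.
In Sec.~\ref{sec:bh} we present the black holes. In Sec.~\ref{sec:red} we
state our assumptions, perform the dimensional reduction, and map the horizon
phase space to free fields. In Sec.~\ref{sec:ent} we solve the constraints
and count the solutions. There we also let the 2-dimensional metric
fluctuate, and drop the symmetry of the horizon. In Sec.~\ref{sec:concl} we
conclude and discuss the limits of the result.

\section{The black holes}
\label{sec:bh}

\subsection{The action, the metric, and the matter fields}

We consider, in $D\geq4$ dimensions and with signature $(-,+,\ldots,+)$,
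\beq
I=\int d^Dx\sqrt{-g}\left[\frac{1}{16\pi G}\sum_{0\leq p<D/2}
\alpha_p\,\mathcal L_p-\frac14F_{\alpha\beta}F^{\alpha\beta}
-\frac12(\nabla\Phi)^2-\mathcal U(\Phi)\right].
\label{action}
\eeq
Here $\mathcal L_p$ is the $p$th Lovelock density, with $\mathcal L_0=1$,
$\mathcal L_1=R$, $\alpha_0=-2\Lambda$, and $\alpha_1=1$. The field $\Phi$
stands for one or more neutral scalars, with an arbitrary potential
$\mathcal U$. Einstein gravity has $\alpha_p=0$ for $p\geq2$. The metric is
\beq
ds^2=\gamma_{ab}(x)\,dx^adx^b+r^2(x)\left(d\Omega^k_{D-2}\right)^2,
\qquad a,b=0,1\,,
\label{metric}
\eeq
where $(d\Omega^k_{D-2})^2$ is the metric of a compact surface of constant
curvature $k=1,0,-1$ and area $\Sigma$. The electric field is radial and its
charge is held fixed. The static black holes of \cite{DL} are of this form,
and so are black holes that grow by accretion.

We expand the scalars in orthonormal eigenfunctions of the Laplacian of the
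compact surface and keep $N$ of the coefficients, which we call
$\chi_1(x),\ldots,\chi_N(x)$. The number $N$ thus combines the number of
species with a cutoff on angular momentum.

\subsection{The entropy}

A cut of the horizon of radius $r$ has the entropy \cite{JM,Wald}
\beq
S(r)=\frac{\Sigma}{4G}\sum_{p\geq1}\alpha_p\,p\,
\frac{(D-2)!}{(D-2p)!}\,k^{p-1}\,r^{D-2p}\,,
\label{Wald}
\eeq
with $k^0\equiv1$. In Einstein gravity this is Eq.~(\ref{BH}). Its
thermodynamic meaning will not be used: $S$ enters below only as the
coefficient of the curvature in the reduced action. We also define, with
$Y=(\nabla r)^2$,
\beq
E(r,Y)=\frac{\Sigma}{4G}\sum_{p\geq1}\alpha_p\,p\,
\frac{(D-2)!}{(D-2p-1)!}\,(k-Y)^{p-1}\,r^{D-2p-1}\,,
\eeq
so that $E(r,0)=dS/dr$. We assume $E>0$ for the radii considered, on an
interval of $Y$ that contains zero and the values taken near the horizon.
This says that the effective gravitational coupling is positive, and it is
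automatic in Einstein gravity.

\subsection{The temperature}
\label{sec:temp}

In null coordinates the 2-dimensional metric is $-{\rm e}^{\rho}\,du\,dv$.
The horizon is a line of constant $u$, and a prime will denote $\partial_v$.
The inaffinity of $\partial_v$ is $\rho'$. If the horizon is stationary and
$v$ is the Killing time, then $\rho'=2\pi/\beta$, where $\beta$ is the
inverse Hawking temperature. The temperature is not an input of the
calculation, and will serve only to interpret one of the results.

\section{Dimensional reduction and the conformal field theory on the horizon}
\label{sec:red}

\subsection{Preliminaries and motivation}
\label{sec:prelim}

In \cite{Solodukhin,DL} the charges are integrated over a spacelike interval
close to the horizon, where the potential of the reduced theory is small. We
integrate along the horizon itself, between two cuts $v=0$ and $v=L$. The
potential then drops out exactly, because $\gamma_{vv}=0$. Moreover, the zero
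mode of the area field acquires a geometrical meaning. It is
\beq
\Delta S=S(L)-S(0)\,,
\eeq
the entropy gained between the cuts. If the horizon is born with zero area,
as in spherical collapse, and the first cut is taken near its birth, then
$\Delta S$ is the whole entropy at the second cut.

The quantum model is defined by three prescriptions.
\begin{enumerate}
\item[(a)] The fields are truncated as in Sec.~\ref{sec:bh}. The symmetry of
the metric is relaxed in Sec.~\ref{sec:nosym}.
\item[(b)] The segment is closed into a circle, as in \cite{Solodukhin,DL}.
Here $S'$ is periodic, but $S$ need not be. The full boundary conditions are
given in Sec.~\ref{sec:free}.
\item[(c)] Every field is quantized in a Fock space of positive norm, and a
physical state is one that is annihilated by all the modes of the constraint.
\end{enumerate}

\subsection{Dimensional reduction and the horizon phase space}

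The Lovelock action for the metric (\ref{metric}) was reduced by Kunstatter,
Maeda, and Taves, Eqs.~(3.3) and (3.5) of \cite{KMT}. In our notation, and
with the matter included, their result is, up to total derivatives,
\beq
I=\frac1{4\pi}\int d^2x\sqrt{-\gamma}\,
\Big[S R+B\,\nabla r\cdot\nabla Y+U(r,Y,\chi)\Big]
-\frac12\int d^2x\sqrt{-\gamma}\,\sum_iw_i\,(\nabla\chi_i)^2 .
\eeq
Here $R$ is the curvature of $\gamma_{ab}$, $B=[E(r,0)-E(r,Y)]/Y$ is a
polynomial in $Y$, and $w_i=r^{D-2}$. The function $U$ contains the remaining
gravitational terms, the electric energy, the angular gradients, and the
scalar potential. Its form is not needed.

The term in $B$ can be removed. Put $\hat\gamma_{ab}={\rm e}^\sigma\gamma_{ab}$,
with $\sigma(r,Y)=\int_0^YB\,dY/E(r,0)$. Up to a total derivative,
\beq
\sqrt{-\hat\gamma}\,S\hat R=\sqrt{-\gamma}\,\big[SR+\nabla S\cdot\nabla\sigma\big]
=\sqrt{-\gamma}\,\big[SR+B\,\nabla r\cdot\nabla Y+E(r,0)\,Y\partial_r\sigma\big].
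\eeq
The redefinition is invertible, because $\hat Y={\rm e}^{-\sigma}Y$ satisfies
$\partial\hat Y/\partial Y={\rm e}^{-\sigma}E(r,Y)/E(r,0)>0$. It does not
change the null lines or the matter kinetic terms. Dropping the hats, and
using $S$ instead of $r$ as the field, we get
\beq
I=\frac1{4\pi}\int d^2x\sqrt{-\gamma}\,\big[SR+V(S,X,\chi)\big]
-\frac12\int d^2x\sqrt{-\gamma}\,\sum_iw_i(S)\,(\nabla\chi_i)^2 ,
\label{action2}
\eeq
with $X=(\nabla S)^2$. In Einstein gravity $\sigma=0$ and
$V_X\equiv\partial V/\partial X=\frac{D-3}{D-2}\,S^{-1}$. What follows holds
for any $V$ and any positive functions $w_i(S)$. Note that the reduced
gravitational action is written in \cite{Solodukhin,DL} with the opposite
overall sign. Without matter this does not affect the field equations. With
matter the relative sign is physical, and it is fixed by Eq.~(\ref{action}).

In null coordinates $\sqrt{-\gamma}=\frac12{\rm e}^\rho$,
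$\sqrt{-\gamma}R=2\,\partial_u\partial_v\rho$, and
$X=-4{\rm e}^{-\rho}S'\partial_uS$. After one integration by parts,
\beq
I=\int du\,dv\left[-\frac1{2\pi}\,\rho'\,\partial_uS
+\frac1{8\pi}\,{\rm e}^\rho\,V+\sum_iw_i\,\chi_i'\,\partial_u\chi_i\right].
\eeq
Differentiating the integrand with respect to $\partial_uS$ and
$\partial_u\chi_i$ gives the symplectic potential on the horizon,
\beq
\Theta=\int dv\left[-\frac1{2\pi}\,\mu_0\,\delta S
+\sum_iw_i\,\chi_i'\,\delta\chi_i\right],
\qquad\mu_0=\rho'+V_X\,S'\,.
\label{Theta0}
\eeq
Varying Eq.~(\ref{action2}) with respect to $\gamma^{vv}$, and using
$\nabla_v\nabla_vS=S''-\rho'S'$, gives the constraint on these data,
\beq
C\equiv\frac1{2\pi}\left(S''-\mu_0\,S'\right)+\sum_iw_i\,\chi_i'^{\,2}=0\,.
\label{C0}
\eeq
In Einstein gravity this is the Raychaudhuri equation. The dimension, the
topology, the charge, the cosmological constant, and the Lovelock couplings
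no longer appear explicitly.

\subsection{The free fields}
\label{sec:free}

The matter is still coupled to $S$ through $w_i$. We absorb this factor into
the fields, a device also used on null rays in \cite{FK}. Let
$\psi_i=\sqrt{w_i}\,\chi_i$ and $\ell_i=\ln w_i$. Omitting the index, one has
the identities
\begin{eqnarray}
w\chi'^{\,2}&=&\psi'^{\,2}-\left(\psi\psi'-\tfrac14\psi^2\ell'\right)\ell'\,,
\\
w\chi'\delta\chi&=&\psi'\delta\psi
-\left(\psi\psi'-\tfrac14\psi^2\ell'\right)\delta\ell
-\tfrac14\,\delta\!\left(\psi^2\ell'\right)
+\tfrac14\left(\psi^2\delta\ell\right)'.
\label{id2}
\end{eqnarray}
We hold $S$ fixed on the two cuts, so the last term of Eq.~(\ref{id2})
integrates to zero. The term before it does not contribute to the symplectic
form $\delta\Theta$. The same bracket appears in both identities, and it can
be absorbed by defining
\beq
\mu=\mu_0+2\pi\sum_i\frac{d\ell_i}{dS}
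\left(\psi_i\psi_i'-\tfrac14\psi_i^2\ell_i'\right).
\eeq
Then, with no approximation,
\beq
\Theta=\int dv\left[-\frac{\mu\,\delta S}{2\pi}+\sum_i\psi_i'\delta\psi_i\right],
\qquad
C=\frac{S''-\mu S'}{2\pi}+\sum_i\psi_i'^{\,2}\,.
\label{free1}
\eeq

Solodukhin's auxiliary metric $\bar\gamma_{ab}$ is defined, in the
normalization of \cite{DL}, by
\beq
\gamma_{ab}=\left(\frac{S_{\rm h}}{S}\right)^{\frac{D-3}{D-2}}
{\rm e}^{\lambda S}\,\bar\gamma_{ab}\,,
\qquad
\lambda=\frac{D-2}{D-3}\,\frac{1}{q^2S_{\rm h}}\,,
\label{lambda}
\eeq
where $S_{\rm h}$ is the entropy of a reference black hole. The classical
central charge found in \cite{Solodukhin,DL} is $6/\lambda$. If $\bar\rho$ is
the conformal factor of $\bar\gamma_{ab}$, then in Einstein gravity
Eq.~(\ref{lambda}) gives $\mu_0=\lambda S'+\bar\rho'$. In the general case,
with matter, we therefore define $\bar\rho$ on the horizon by
\beq
\mu=\lambda S'+\bar\rho'\,.
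\eeq
The boundary conditions (b) are that $\psi_i$, $S'$, and $\bar\rho'$ are
periodic, with given values of $\Delta S$ and of
\beq
\eta=\bar\rho(L)-\bar\rho(0)\,.
\eeq
The number $\eta$ is the boost, measured with $\bar\gamma_{ab}$, with which
the two cuts are identified. A circle that is periodic in the affine
parameter of $\bar\gamma_{ab}$ has $\eta=0$. A constant rescaling of $v$
leaves $\Theta$, $\Delta S$, $\eta$, and the equation $C=0$ unchanged. Thus
$L$ plays no role, and we put $L=2\pi$.

We treat two cases. In the case of a {\it fixed metric}, which is the
hypothesis of \cite{Solodukhin,DL}, $\bar\rho$ is a given function. In the
case of a {\it dynamical metric}, $\bar\rho$ is quantized too. One then has
to allow for the Polyakov term \cite{Polyakov}, which adds
$-\frac{\nu}{4\pi}\int du\,dv\,\bar\rho'\partial_u\bar\rho$ to the action and
modifies Eq.~(\ref{free1}) by
\beq
\Theta\to\Theta-\frac{\nu}{4\pi}\int dv\,\bar\rho'\delta\bar\rho\,,
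\qquad
C\to C+\frac{\nu}{2\pi}\left(\bar\rho''-\frac12\bar\rho'^{\,2}\right).
\label{Pol}
\eeq
We leave its coefficient undetermined, in the range $0<\nu<1/(2\lambda)$. For
a fixed metric we instead {\it define} $\nu=1/(2\lambda)$. In that case
Eq.~(\ref{Pol}) only adds a given function to $C$, and an arbitrary such
function will be allowed for below.

In both cases put
\beq
\phi=\frac{S+\nu\bar\rho}{\sqrt{4\pi\nu}}\,,
\qquad
\psi_0=\sqrt{\frac{1-2\nu\lambda}{4\pi\nu}}\;S\,.
\eeq
Substituting, and using
$\int dv\,\delta S'\wedge\delta\bar\rho=\int dv\,\delta\bar\rho'\wedge\delta S$,
one finds
\beq
\delta\Theta=\int dv\left[\sum_{i=0}^N\delta\psi_i'\wedge\delta\psi_i
-\delta\phi'\wedge\delta\phi\right],
\qquad
C=\sum_{i=0}^N\psi_i'^{\,2}
-\left(\phi'^{\,2}-\sqrt{\frac\nu\pi}\,\phi''\right).
\label{free2}
\eeq
For a fixed metric $\psi_0$ vanishes identically and $\phi$ is Solodukhin's
field, up to a given function. The horizon theory therefore consists of one
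chiral boson $\phi$, with negative energy and a background charge, and of $c$
ordinary chiral bosons, where
\beq
c=N\quad\mbox{(fixed metric)},\qquad c=N+1\quad\mbox{(dynamical metric)}.
\eeq
We take $c\geq2$. The constant modes of the fields drop out of
Eq.~(\ref{free2}) and are discarded.

\section{Conformal entropy}
\label{sec:ent}

\subsection{The Virasoro constraints and the value of $q$}

The commutators that follow from Eq.~(\ref{free2}) are
$[\psi_i'(v),\psi_j'(\tilde v)]=\frac i2\delta_{ij}\,\delta'(v-\tilde v)$ and
$[\phi'(v),\phi'(\tilde v)]=-\frac i2\delta'(v-\tilde v)$. They are realized by
\beq
\psi_i'=\frac1{\sqrt{4\pi}}\sum_ma^i_m\,{\rm e}^{-imv}\,,
\qquad
\phi'=\frac1{\sqrt{4\pi}}\sum_mb_m\,{\rm e}^{+imv}\,,
\eeq
with $[a^i_m,a^j_n]=m\,\delta^{ij}\delta_{m+n,0}$,
$[b_m,b_n]=m\,\delta_{m+n,0}$, $(a^i_m)^\dagger=a^i_{-m}$, and
$b_m^\dagger=b_{-m}$. The zero modes are numbers given by the boundary
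conditions,
\beq
b_0=\frac{\Delta S+\nu\eta}{2\pi\sqrt\nu}\,,\qquad
a_0^0=\frac{\sqrt{1-2\nu\lambda}\;\Delta S}{2\pi\sqrt\nu}\,,\qquad
a_0^i=0\quad(i\geq1)\,.
\label{zero}
\eeq
Let $\mathcal H$ and $\mathcal F$ be the Fock spaces of the $a$ and of the
$b$ oscillators, whose vacua are annihilated by the modes with $m>0$. Both
have positive norm. They carry the operators
\beq
L_m=\frac12\sum_{i,l}:\!a^i_{m-l}\,a^i_l\!:\,,
\qquad
K_m=\frac12\sum_l:\!b_{m-l}\,b_l\!:-\,i\sqrt\nu\,m\,b_m+\frac\nu2\,\delta_{m,0}\,.
\eeq
These are the standard unitary oscillator representations of the Virasoro
algebra \cite{KR}, with central charges $c$ and $1+12\nu$, respectively. The
lowest eigenvalues of $L_0$ and of $K_0$ are
\beq
h_0=\frac12\,(a_0^0)^2\,,\qquad h=\frac12\left(b_0^2+\nu\right).
\label{weights}
\eeq

By Eq.~(\ref{free2}), the modes $C_m=\int_0^{2\pi}dv\,{\rm e}^{imv}\,C$ of
the constraint are
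\beq
C_m=L_m-K_{-m}+f_m\,,
\eeq
where the numbers $f_m$ allow for ordering constants and for any given
function added to $C$. A physical state is a solution of
\beq
C_m\Psi=0\qquad\mbox{for all integers }m\,.
\label{Dirac}
\eeq
As usual in Dirac quantization, $\Psi$ is not required to be normalizable in
$\mathcal H\otimes\mathcal F$. It is a formal sum with one component in each
joint eigenspace of $L_0$ and $K_0$. The operators $L_m$ and $K_m$ shift the
eigenvalues by a definite amount, so they are well defined on such sums.

Now, the two Virasoro algebras give
\beq
[C_m,C_n]-(m-n)\,C_{m+n}=-(m-n)f_{m+n}
+\frac{c-1-12\nu}{12}\,(m^3-m)\,\delta_{m+n,0}\,.
\eeq
The left hand side annihilates every physical state. If a nonzero one exists,
the right hand side must vanish. Taking $n=0$ gives $f_m=0$ for $m\neq0$,
taking $(m,n)=(1,-1)$ gives $f_0=0$, and taking $(m,n)=(2,-2)$ gives
\beq
12\,\nu=c-1\equiv M\,.
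\label{critical}
\eeq
For a fixed metric this reads $6/\lambda=N-1$, that is,
\beq
q^2=\frac{D-2}{D-3}\;\frac{N-1}{6\,S_{\rm h}}\,.
\label{q}
\eeq
So $q$ is determined, with no reference to the number of states: for any
other value there are no physical states at all. For a dynamical metric
Eq.~(\ref{critical}) gives $\nu=N/12$, the usual Polyakov coefficient of $N$
scalars, and $\lambda$ remains free in the range $\lambda<6/N$. From now on
we assume Eq.~(\ref{critical}) and $f_m=0$.

\subsection{The physical states}

We use the following facts about the Virasoro algebra with $c>1$ \cite{KR}.
The Verma module of lowest weight $h>0$ is irreducible, and has the character
$z^h/P(z)$, where $P(z)=\prod_{l\geq1}(1-z^l)$. The irreducible module of
lowest weight zero has the character $(1-z)/P(z)$. A unitary module in which
$L_0$ is diagonal and bounded below, with finite dimensional eigenspaces, is
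a direct sum of irreducible lowest weight modules.

The vacuum $|b_0\rangle$ of $\mathcal F$ is a primary vector, i.e., it is
annihilated by the $K_m$ with $m>0$, and its weight is $h>0$. Since the Verma
module is irreducible, the vectors
\beq
K_{-m_1}\cdots K_{-m_j}|b_0\rangle\,,\qquad m_1\geq\cdots\geq m_j\geq1\,,
\label{basis}
\eeq
are linearly independent. At each level there are as many of them as there
are oscillator states, so they form a basis of $\mathcal F$.

Given $\Psi$, define an antilinear map $J$ on the finite level vectors $e$ of
$\mathcal F$ by the partial inner product $J(e)=\langle e|\Psi\rangle$. The
map determines $\Psi$, since $\Psi=\sum_\alpha J(e_\alpha)\otimes e_\alpha$
for an orthonormal basis $e_\alpha$ of eigenvectors of $K_0$. Because
$K_{-m}^\dagger=K_m$, Eq.~(\ref{Dirac}) is equivalent to
\beq
L_m\,J(e)=J(K_m\,e)\qquad\mbox{for all }m\mbox{ and }e\,.
\label{inter}
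\eeq
It follows that $|\zeta\rangle=J(|b_0\rangle)$ is a primary vector of
$\mathcal H$ with weight $h$, and that
\beq
J\big(K_{-m_1}\cdots K_{-m_j}|b_0\rangle\big)
=L_{-m_1}\cdots L_{-m_j}|\zeta\rangle\,.
\label{J}
\eeq
Thus $|\zeta\rangle$ determines $\Psi$.

Conversely, let $|\zeta\rangle$ be any primary vector of $\mathcal H$ with
weight $h$, and define $J$ by Eq.~(\ref{J}) and antilinearity. The action of
$K_m$ on the basis (\ref{basis}) is computed from the commutation relations
alone, and its coefficients are real polynomials in the central charge and in
$h$. By Eq.~(\ref{critical}), the action of $L_m$ on the right hand side of
Eq.~(\ref{J}) has the same coefficients. Hence Eq.~(\ref{inter}) holds.

We conclude that {\it the space of physical states is isomorphic to the space
of primary vectors of weight $h$ in $\mathcal H$}. It inherits from
$\mathcal H$ a positive definite inner product.

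It remains to count these vectors. The eigenvalues of $L_0$ are $h_0+n$, with
$n=0,1,\ldots$. Let $d_n$ be the number of independent primaries of weight
$h_0+n$. Decomposing $\mathcal H$ into irreducible modules and equating
characters, one has
\beq
\frac1{P(z)^c}=\frac1{P(z)}\left(\sum_{n\geq0}d_n\,z^n-\epsilon\,z\right),
\eeq
where $\epsilon=1$ if $h_0=0$, and $\epsilon=0$ otherwise. Define $p_M(n)$,
the number of partitions of $n$ into parts of $M$ colors, by
$P(z)^{-M}=\sum_np_M(n)\,z^n$. Then physical states exist precisely when
$n=h-h_0$ is a nonnegative integer, and for $n\geq2$ their number is
\beq
\mathcal N=p_M(n)\,.
\label{count}
\eeq
By Eqs.~(\ref{zero}), (\ref{weights}), and (\ref{critical}), the level $n$ is
related to the geometry by
\beq
x^2\equiv\frac{2\pi^2M}{3}\left(n-\frac M{24}\right)
=(\Delta S+\nu\eta)^2-(1-2\nu\lambda)\,(\Delta S)^2\,.
\label{x}
\eeq
Equations (\ref{count}) and (\ref{x}) are exact.

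We need two estimates of $p_M(n)$ in terms of $x>0$. The first is for fixed
$M$. By the exact formula of Rademacher and Zuckerman \cite{RZ}, $p_M(n)$
equals $2\pi\,(\pi M/6x)^{M/2+1}I_{M/2+1}(x)$ up to an exponentially small
relative error, where $I$ is the modified Bessel function. Therefore
\beq
p_M(n)=A_M\,x^{-\frac{M+3}2}\,{\rm e}^{x}\left[1+O(1/x)\right],
\qquad A_M=\sqrt{2\pi}\left(\frac{\pi M}6\right)^{\frac M2+1}.
\label{RZ}
\eeq

The second estimate is uniform in $M$. Let $x\geq3M$, which implies $n>M$ and
$n/M\leq(x/M)^2$. Put $y=\pi\sqrt{2Mn/3}$. Since $y^2=x^2+(\pi M/6)^2$, one
has $x\leq y\leq x+\pi M/6$. For $t>0$,
\beq
-\ln P({\rm e}^{-t})=\sum_{l\geq1}\frac1{l\,({\rm e}^{lt}-1)}\leq\frac{\pi^2}{6t}\,.
\eeq
Hence $\ln p_M(n)\leq nt+\pi^2M/6t$, and the minimum over $t$ of the right
hand side is $y$. For a lower bound, let $j\geq1$ be the integer part of
$n/M$. Give a total $j$ to each of $M-1$ colors and the remainder to the last
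one. Since $p_1$ is nondecreasing, $p_M(n)\geq p_1(j)^M$. By Eq.~(\ref{RZ})
with $M=1$, there is a constant $\kappa_0$ such that
$\ln p_1(j)\geq\pi\sqrt{2j/3}-\ln j-\kappa_0$ for all $j\geq1$. Using
$\sqrt j\geq\sqrt{n/M}-1$ and $j\leq(x/M)^2$, we arrive at
\beq
-2M\ln\frac xM-\kappa_1M\;\leq\;\ln p_M(n)-x\;\leq\;\frac\pi6\,M
\qquad(x\geq3M)\,,
\label{uniform}
\eeq
where $\kappa_1=\kappa_0+\pi\sqrt{2/3}$ is a numerical constant.

\subsection{The entropy for a fixed metric}

Here $2\nu\lambda=1$ and $M=N-1$, so Eq.~(\ref{x}) gives
$x=|\Delta S+\nu\eta|$. Take a growing horizon, with the cuts identified
without a boost, $\eta=0$. Then
\beq
x=\Delta S\,.
\eeq
The allowed values of $\Delta S$ are those for which $n$ is an integer. Their
spacing is close to $\pi^2M/(3\Delta S)$, which is very small for a
macroscopic black hole. At each of them Eqs.~(\ref{count}) and (\ref{RZ})
give, for fixed $N\geq2$,
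\beq
\ln\mathcal N=\Delta S-\frac{N+2}2\,\ln\Delta S+\ln A_{N-1}+O(1/\Delta S)\,.
\label{main}
\eeq
This is the result announced in Eq.~(\ref{announce}). In Einstein gravity the
leading term is $\Delta A/4G$, and in Lovelock gravity it is the change in
the entropy (\ref{Wald}).

The number of modes need not be kept fixed. By Eq.~(\ref{uniform}),
\beq
\frac{\ln\mathcal N}{\Delta S}=1+O\!\left(\frac N{\Delta S}\,
\ln\frac{\Delta S}N\right)\qquad(\Delta S\geq3N)\,,
\label{mainuniform}
\eeq
with a constant that does not depend on $N$. If $n_{\rm s}$ species are
resolved down to a transverse length $\varepsilon$, then
$N\sim n_{\rm s}A/\varepsilon^{D-2}$. For $\Delta S\sim A/4G$ the error is
small when $\varepsilon^{D-2}\gg n_{\rm s}G$, which is the usual condition
for an effective field theory of gravity to be valid. In this whole range the
leading entropy depends neither on the cutoff nor on the number of species.

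One can now see why the Cardy formula gave the right answer in
\cite{Solodukhin}. Equation (\ref{x}) can be written as
\beq
x=2\pi\sqrt{\frac{c_{\rm cl}\,L_{\rm cl}}6}\,,\qquad
c_{\rm cl}=\frac6\lambda\,,\qquad
L_{\rm cl}=\frac{b_0^2}2=\frac{\lambda\,(\Delta S)^2}{4\pi^2}\,.
\eeq
For $\Delta S=S_{\rm h}$ these are the central charge and the zero mode
energy used there. The field $\phi$ does not itself have ${\rm e}^x$ states.
The constraints, however, force $c_{\rm cl}$ to equal the number of
independent towers of matter oscillators, and they tie the level of these
oscillators to $L_{\rm cl}$.

\subsection{The entropy for a dynamical metric}

We now drop the hypothesis that $\bar\gamma_{ab}$ is fixed. Then $M=N$, and
$\lambda<6/N$ is arbitrary. For $S_{\rm h}\gg N$ this range includes all $q$
of order one, and in particular the value chosen in \cite{DL}. By
Sec.~\ref{sec:temp}, a stationary segment lasting a Killing time $\tau$ has
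$\eta=2\pi\tau/\beta$. The limit of an infinite box, taken in
\cite{Solodukhin}, is therefore the limit $\eta\to\infty$.

Let $\mathcal I$ be a bounded interval, and let $W_\eta(\mathcal I)$ be the
total number of physical states with $s\equiv\Delta S$ in $\mathcal I$. From
Eq.~(\ref{x}),
\beq
n=\frac M{24}+\frac1{4\pi^2}\left(\frac{\nu\eta^2}2+\eta s+\lambda s^2\right),
\qquad x=\nu\eta+s+O(1/\eta)\,,
\eeq
uniformly for $s$ in $\mathcal I$. The first relation shows that consecutive
allowed values of $s$ differ by $(4\pi^2/\eta)[1+O(1/\eta)]$. The second,
together with Eq.~(\ref{RZ}), shows that each of them carries
$A_M(\nu\eta)^{-(M+3)/2}\,{\rm e}^{\nu\eta+s}\,[1+O(1/\eta)]$ states. The sum
over the allowed values is then a Riemann sum, and
\beq
W_\eta(\mathcal I)=\frac{A_M\,\eta}{4\pi^2}\,(\nu\eta)^{-\frac{M+3}2}\,
{\rm e}^{\nu\eta}\left[\int_{\mathcal I}{\rm e}^{s}\,ds+O(1/\eta)\right].
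\label{W}
\eeq
The exponent $\nu\eta=\pi N\tau/6\beta$ is the entropy of $N$ chiral channels
at the Hawking temperature, so the prefactor describes the thermal radiation
in the box. It does not depend on the area. For any two bounded intervals of
positive length,
\beq
\lim_{\eta\to\infty}\frac{W_\eta(\mathcal I_1)}{W_\eta(\mathcal I_2)}
=\frac{\int_{\mathcal I_1}{\rm e}^{s}\,ds}{\int_{\mathcal I_2}{\rm e}^{s}\,ds}\,.
\label{ratio}
\eeq
The limiting density of states is exactly proportional to
${\rm e}^{\Delta S}$, for every $N$ and every admissible $q$. The same
derivation applies to a fixed metric, with $M=N-1$, so the two cases agree in
this limit. Equation (\ref{ratio}) is the relation that Zurek and Thorne
\cite{ZT} reached by thermodynamic reasoning, and the same weight appears in
the trace of the crossed product algebra of a horizon \cite{Witten}. Here it
is a limit of ratios of dimensions of solution spaces of the constraints.

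\subsection{Horizons without symmetry}
\label{sec:nosym}

In Einstein gravity the form (\ref{metric}) of the metric is not essential.
Consider any caustic free segment of a horizon, with generator $\partial_v$,
transverse metric $q_{AB}$, area element $\Omega$, and shear $\sigma_{AB}$.
The gravitational symplectic potential and the Raychaudhuri constraint are
\cite{CFL1,CFL2}
\begin{eqnarray}
&&\Theta=\frac1{8\pi G}\int dv\,d^{D-2}y
\left(\tfrac12\,\Omega\,\sigma^{AB}\delta q_{AB}-\mu_0\,\delta\Omega\right),
\label{CFLa}\\
&&\Omega''-\mu_0\,\Omega'
+\Omega\left(\sigma_{AB}\sigma^{AB}+8\pi G\,T_{vv}\right)=0\,,
\label{CFLb}
\end{eqnarray}
where $\mu_0$ is the inaffinity plus $\frac{D-3}{D-2}$ times the expansion.
These expressions contain no transverse derivatives. Nor do they contain the
rotation one-form of the horizon, for which the remaining (Damour) constraint
is a transport equation.

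We regularize them by dividing the horizon into finitely many pencils of
generators, as in \cite{Wall}, with the fields uniform across each pencil.
Let $S_j$ be the area of the $j$th pencil divided by $4G$. In an orthonormal
frame of an arbitrary fixed reference metric, write $q_{AB}$ as a conformal
factor times $({\rm e}^{H})_{AB}$, with $H$ symmetric and traceless. To
quadratic order in $H$,
\beq
\tfrac12\,\sigma^{AB}\delta q_{AB}=\tfrac14\,{\rm tr}\,(H'\delta H)\,,\qquad
\sigma_{AB}\sigma^{AB}=\tfrac14\,{\rm tr}\,H'^{\,2}\,.
\eeq
To this order, and exactly in the area, Eqs.~(\ref{CFLa}) and (\ref{CFLb})
become one copy of Eqs.~(\ref{Theta0}) and (\ref{C0}) for each pencil. The
$D(D-3)/2$ graviton polarizations have the weight $w=S_j/8\pi$, and each
scalar has $w=4GS_j$. The number of fields per pencil is thus $N\geq2$, even
in pure gravity.

Each pencil has its own area and its own constraint, and the physical space
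is the tensor product of those of the pencils. For fixed auxiliary metrics
and $\eta_j=0$, we can add Eq.~(\ref{mainuniform}) over the pencils. With
$\xi=\min_j\Delta S_j/N\geq3$, this gives
\beq
\ln\mathcal N=\frac{\Delta A}{4G}\left[1+O\!\left(\frac{\ln\xi}\xi\right)\right].
\eeq
The area law therefore holds for any shape and rotation of the horizon, and
for any lattice whose cells each gain an area large compared with $NG$.

\section{Conclusions and remarks}
\label{sec:concl}

We have shown that Solodukhin's method yields a count of states once the
fields that cross the horizon are kept and the constraints are imposed. The
parameter $q$, which had to be tuned in Eq.~(\ref{DLresult}), is fixed by
consistency, Eq.~(\ref{q}), when the auxiliary metric is fixed. It drops out
of the long box limit, Eq.~(\ref{ratio}), when that metric is dynamical. The
physical states are the Virasoro primaries of the matter, dressed by the area
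field, and their number is given exactly by Eqs.~(\ref{count}) and (\ref{x}).
The Bekenstein-Hawking or Wald entropy follows with the correct coefficient,
for the three topologies, in any dimension $D\geq4$, and for time dependent
horizons.

These are statements about the model defined in Sec.~\ref{sec:prelim}, and
they have the following limits. The periodic identification is a regulator
inherited from the method, and we have not derived it from a quantum theory
of the bulk. We have not imposed positivity of the area on the quantum
fluctuations, nor included the self-interactions of the gravitons. The count
measures the entropy gained between two cuts, so it says nothing about the
additive constant for an eternal black hole. The absolute count (\ref{main})
requires a fixed auxiliary metric and $\eta=0$. For a dynamical metric and
finite $\eta$, Eq.~(\ref{x}) depends on $q$, and the universal statement is
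Eq.~(\ref{ratio}). The logarithmic term in Eq.~(\ref{main}) depends on $N$,
and should not be read as a universal one-loop correction. Finally,
prescription (c) matters at finite $N$. A BRST quantization with indefinite
norm would replace $c-1$ by $c-25$ in Eq.~(\ref{critical}), and the two
conditions agree only to leading order in large $N$.

Within these limits, the origin of the universality is simple. The square of
the background charge of the area field is proportional to $c-1$, because the
anomaly must cancel. At a given $\Delta S$, the energy in the zero mode of
that field is then inversely proportional to $c-1$. The leading growth of the
number of states depends only on the product of the two, so the matter
content cancels. What remains is the coefficient of the curvature in the
gravitational action.

\end{document}
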